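# On the Clustering and Giant Component Thresholds for Switches of Perfect Matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The switch graph $\mathcal H(G)$ has the perfect matchings of $G$ as its vertices, two of them being adjacent if they differ on a $4$-cycle. Kang and Legrand-Duchesne asked which minimum degree of an $n$-vertex graph $G$ forces $\mathcal H(G)$ to have fewer than $c^n$ components, and which forces a component containing a $1/c$ fraction of all perfect matchings. Their bounds left both thresholds anywhere between roughly $n/2$ and $2n/3$. We determine both up to an additive constant. First, we show that if $\delta(G)\ge n/2+d$ and $d$ exceeds an absolute constant, then $\mathcal H(G)$ has at most $\exp(n/d^{1/2000})$ components, and that it can have $\exp(\Omega(n\log d/d))$ components. The first threshold is $n/2+O_c(1)$ for every $c>1$. Second, we show that the threshold for a giant component is $2n/3+O(1)$, although it was predicted to lie closer to $n/2$. All results also hold for bipartite graphs with two parts of size $n$.

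## 1 Introduction

### 1.1 Background

**Definition 1.1:** Let $M$ be a perfect matching of a graph $G$. If $ab,xy\in M$ and $ay,xb\in E(G)$, then replacing $ab,xy$ by $ay,xb$ is called a *switch*. The *switch graph* $\mathcal H(G)$ has the perfect matchings of $G$ as its vertices, and two are adjacent if they differ by a switch. We write $\operatorname{comp}(G)$ for the number of components of $\mathcal H(G)$, and call two matchings *equivalent* if they lie in the same component.

One can think of $G$ as recording which people can work together. Everybody has a partner, and two pairs may trade partners whenever both new pairs can work together. The components of $\mathcal H(G)$ describe which pairings can be reached from one another.

Earlier work has approached $\mathcal H(G)$ from three directions:

- **Sampling:** Diaconis, Graham, and Holmes [6] introduced the random walk on $\mathcal H(G)$. Dyer, Jerrum, and Müller [7] studied its ergodicity and mixing in hereditary graph classes.
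- **Complexity:** Bonamy et al. [4] showed that deciding equivalence is PSPACE-complete.
- **Degree conditions:** Kang and Legrand-Duchesne [10] studied how the minimum degree $\delta(G)$ controls $\mathcal H(G)$. Perfect matchings exist once $\delta(G)\ge n/2$. They proved that $\mathcal H(G)$ is connected once $\delta(G)\ge\lfloor 2n/3\rfloor+1$, and that this is sharp up to $1$.

We are concerned with degrees between these two values.

### 1.2 Main Results

The thresholds for $\mathcal H(G)$ are collected in [10, Tables 1 and 2], in the column $k=2$. Two of them are located only between roughly $n/2$ and $2n/3$. We treat these in turn. The number $n$ of vertices is even, except in statements about bipartite graphs, where $n$ is the size of each part and may be odd.

#### 1.2.1 Clustering

**Problem 1.2** ([10]): *Fix $c>1$. What is the least $\delta^{\rm cluster}_c(n)$ such that every $n$-vertex graph $G$ with $\delta(G)\ge\delta^{\rm cluster}_c(n)$ has $\operatorname{comp}(G)<c^n$?*

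For every $\varepsilon>0$, Kang and Legrand-Duchesne find a $c>1$ for which this threshold is at least $(1/2-\varepsilon)n$ when $n$ is large. Their upper bound is the connectivity bound $\lfloor 2n/3\rfloor+1$. Our main theorem shows that a constant surplus over $n/2$ is enough.

**Theorem 1.3:** *There is an absolute constant $d_0$ with the following property. If $d\ge d_0$ and $G$ is an $n$-vertex graph with $\delta(G)\ge n/2+d$, then*
$$\operatorname{comp}(G)\le\exp\big(n/d^{1/2000}\big).$$
*The same holds for bipartite graphs with two parts of size $n$.*

We have not optimized the exponent $1/2000$. The first part of the next theorem shows that it cannot be raised to $1$.

**Theorem 1.4:** *The following hold both for $n$-vertex graphs and for bipartite graphs with two parts of size $n$.*

1. *For integers $d\ge1$ and $n\ge200d$, some $G$ has $\delta(G)\ge n/2+d$ and $\operatorname{comp}(G)\ge(2d)^{n/(800d)}$.*
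2. *For every $c>1$ there is a $D$ such that, for all large $n$, some $G$ has $\delta(G)\ge n/2-D$ and $\operatorname{comp}(G)\ge c^n$.*

Together, the two theorems answer Problem 1.2.

**Corollary 1.5:** *For every $c>1$ we have $\delta^{\rm cluster}_c(n)=n/2+O_c(1)$, and likewise for bipartite graphs. The additive term is unbounded as $c\to1$.*

#### 1.2.2 Giant Components

**Problem 1.6** ([10]): *Fix $c\ge1$. What is the least $\delta^{\rm giant}_c(n)$ such that, whenever $\delta(G)\ge\delta^{\rm giant}_c(n)$, some component of $\mathcal H(G)$ contains at least a $1/c$ fraction of the perfect matchings?*

The bounds in [10] are $n/2-O(1)$ and $\lfloor2n/3\rfloor+1$. The authors predict that a large component appears closer to $n/2$ (see [10, Section 1], which refers to Conjecture 7.2 there). For components of constant proportion, this prediction fails.

**Theorem 1.7:** *For all large $n$ there are an $n$-vertex graph of minimum degree $\lfloor(2n-2)/3\rfloor$ and a bipartite graph with parts of size $n$ and minimum degree $\lfloor2n/3\rfloor$ for which every component of the switch graph contains an $O(n^{-1/2})$ fraction of the perfect matchings.*

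Combining this with the connectivity theorem of [10] gives the following.

**Corollary 1.8:** *For every $c\ge1$ and all large $n$,*
$$\lfloor(2n+1)/3\rfloor\le\delta^{\rm giant}_c(n)\le\lfloor2n/3\rfloor+1.$$
*For bipartite graphs, the threshold is exactly $\lfloor2n/3\rfloor+1$.*

A weaker form of the prediction does hold. By Theorem 1.3, some component contains an $e^{-o(n)}$ fraction of the perfect matchings as soon as $\delta(G)-n/2\to\infty$.

## 2 Preliminaries

### 2.1 Terminology and Notation

Write $V=V(G)$, and write $u\sim v$ for adjacency in $G$.

- The *distance* between two vertices is $\rho(u,w)=|N(u)\triangle N(w)|$. We put $B(z,r)=\{u:\rho(z,u)\le r\}$.
- For a matching $F$, the set of covered vertices is $V(F)$. The partner of $w$ is $F(w)$, or $w'$ when the matching is clear. For a set $C$, we put $C'=\{w':w\in C\}$.
- For any $u,v\in V$, let
$$S_F(u,v)=\{w\in V(F):u\sim w',\ v\sim w\},\qquad O_F(u,v)=\{w\in V(F):u\not\sim w',\ v\not\sim w\}.$$

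Now let $M$ be a perfect matching.

- Put $s_M(u,v)=|S_M(u,v)|$, which is symmetric in $u$ and $v$. A switch changes four partners, so it changes each $s_M(u,v)$ by at most $4$.
- The *scale* of $u$, and of the edge $uu'$, is $s_M(u)=s_M(u,u')$.
- The graph $\Gamma_M$ on $V$ joins distinct vertices $u,w$ if $u\sim w'$ and $w\sim u'$. The neighborhood of $u$ in $\Gamma_M$ is $S_M(u,u')\setminus\{u\}$, and it does not contain $u'$. Its elements correspond to the $s_M(u)-1$ switches that remove $uu'$.

Suppose that $\delta(G)\ge n/2+d$ with $d\ge 0$. Then
$$|S_M(u,v)|-|O_M(u,v)|=\deg u+\deg v-n\ge2d.\tag{2.1}$$
The symmetric difference of $N(u)'$ and $V\setminus N(v)$ is $S_M(u,v)\cup O_M(u,v)$, so it has size at most $2s_M(u,v)$. By the triangle inequality, for all $u,v,w$,
$$\rho(u,w)\le2s_M(u,v)+2s_M(w,v),\qquad\rho(u',w')\le\rho(u,w)+2s_M(u)+2s_M(w).\tag{2.2}$$

### 2.2 Related Results

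We use the integrality of network flows and the following two theorems.

**Theorem 2.1** (Mader [12]): *A graph of average degree at least $4k$ has a $k$-connected subgraph.*

**Theorem 2.2** (Beck and Fiala [3]): *For real vectors $x_1,\dots,x_m$ with $\|x_i\|_1\le1$, there are signs $\varepsilon_i\in\{-1,1\}$ such that $\|\sum_i\varepsilon_ix_i\|_\infty\le2$.*

The usual halving argument turns Theorem 2.2 into a statement about orderings.

**Lemma 2.3:** *Let $\mathcal S$ and $I$ be finite sets. For $i\in I$, let $a_i,\tilde a_i:\mathcal S\to\mathbb Z_{\ge0}$ have the same total $A_i$, and let $D_i\ge1$. Suppose that $\sum_i(a_i(S)+\tilde a_i(S))/D_i\le1$ for every $S\in\mathcal S$. Then $\mathcal S$ can be ordered so that, on every prefix and for every $i$, the totals of $a_i$ and $\tilde a_i$ differ by $O(D_i\log(A_i+2))$.*

**Proof.** By Theorem 2.2, any subset of $\mathcal S$ splits into two parts on which each $a_i$ and $\tilde a_i$ has total within $D_i$ of half its total on the subset. Split recursively to a large depth, and order $\mathcal S$ by the leaves of the resulting binary tree. On a part of depth $j$, both totals are within $2D_i$ of $2^{-j}A_i$.

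Fix $i$ and take $j=\lceil\log_2(A_i+2)\rceil$. A prefix consists of at most $j$ whole parts and a subset of one part of depth $j$. Each whole part contributes at most $4D_i$ to the difference, and the subset contributes at most $2D_i+1$. ∎

### 2.3 Dominating Edges

A vertex adjacent to everything can serve as the blank of a sliding puzzle [14]. Alon, Defant, and Kravitz [1] and Bangachev [2] apply this device inside neighborhoods to study friends-and-strangers graphs under degree conditions. We need a version for matchings.

**Lemma 2.4:** *Let $A,B\subseteq V$ be disjoint. Suppose that $x\in A$ is adjacent to all of $B$, that $y\in B$ is adjacent to all of $A$, and that some perfect matching $M_0$ between $A$ and $B$ contains $xy$. Then all perfect matchings between $A$ and $B$ are connected by switches.*

**Proof.** Let $M\ne M_0$ be such a matching, and consider the number of edges other than $xy$ that it shares with $M_0$.

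If $xb\in M$ with $b\ne y$, put $a=M_0(b)$ and switch $xb,aM(a)$ to $ab,xM(a)$. The number increases. If $xy\in M$, take $ab\in M\setminus M_0$ with $a\in A$, and switch $xy,ab$ to $xb,ay$. The number is unchanged, and the first case now applies. The process therefore ends at $M_0$. ∎

### 2.4 Thin Matchings

**Definition 2.5:** A matching $F$ is *$t$-thin* if $|S_F(u,u')|+|O_F(u,u')|\le t$ for every $u\in V(F)$.

When (2.1) holds, any set of edges of $M$ of scale at most $t$ is $2t$-thin.

**Lemma 2.6:** *Let $F$ be $t$-thin, let $W=V(F)$, and let $Z\subseteq W$. At most $4r+2t$ vertices $u\in W$ satisfy $|(N(u)\cap W)\triangle Z|\le r$.*

*In particular, if $\delta(G)\ge n/2$ and $M$ is a perfect matching, then every ball $B(z,r)$ contains at most $4r+4t$ vertices of scale at most $t$.*

**Proof.** Split these vertices according to whether their partners lie in $Z$, and let $X$ be the larger class. Consider $(u,w)\in X^2$. Unless $w\in S_F(u,u')\cup O_F(u,u')$, exactly one of $u\sim w'$ and $w\sim u'$ holds. Since $Z$ contains both or neither of $u',w'$, it follows that $w'\in(N(u)\cap W)\triangle Z$ or $u'\in(N(w)\cap W)\triangle Z$. Hence $|X|^2\le|X|(t+2r)$, which proves the first claim.

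For the second, let $F$ consist of the edges of scale at most $t$ and take $Z=N(z)\cap W$. ∎

**Lemma 2.7:** *There is an absolute constant $C$ such that, for $t\ge1$, any set $W$ of $2m$ vertices is the vertex set of at most $(Ct)^{4m}$ $t$-thin matchings.*

**Proof.** Let $F$ be such a matching, with $m\ge1$. Form $F_0\subseteq F$ by keeping each edge independently with probability $1/4$. For $u\in W$, let
$$L(u)=\{y\in W:|S_{F_0}(u,y)|+|O_{F_0}(u,y)|\le t\}.$$
This list is determined by $F_0$ and contains $F(u)$.

The set $S_F(u,y)\cup O_F(u,y)$ equals $(N(y)\cap W)\triangle\{w\in W:u\not\sim w'\}$. Call its size $D(y)$. By Lemma 2.6, the $j$th smallest value of $D(y)$ is at least $(j-2t)/4$. The set meets at least $D(y)/2$ edges of $F$. If $X$ of its vertices lie in $V(F_0)$, then
$$\mathbb P(y\in L(u))\le2^t\,\mathbb E\,2^{-X}\le2^t(7/8)^{D(y)/2}.$$
Thus
$$\mathbb E|L(u)|\le\sum_{j\ge1}\min\{1,2^t(7/8)^{(j-2t)/8}\}=O(t).$$
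By Markov's inequality, some $F_0$ has at most $m/2$ edges and satisfies $\sum_u|L(u)|\le C_0tm$, where $C_0\ge1$ is absolute.

Such an $F_0$ leaves between $m$ and $2m$ vertices of $W$ uncovered. By the AM–GM inequality, their partners can be chosen from their lists in at most $(C_0t)^{2m}$ ways. There are at most $2^{2m}$ choices for $V(F_0)$ and, by induction, at most $(Ct)^{2m}$ choices for $F_0$ on that set. The claim follows with $C=2C_0$. ∎

### 2.5 From Bipartite Graphs to Arbitrary Graphs

**Lemma 2.8:** *Let $G_0$ be bipartite with parts $A,B$ of size $N$ and $\delta(G_0)\ge N/2+d$, where $d$ is any real number. For every even $n$ with $\lfloor n/3\rfloor=N$, there is an $n$-vertex graph $G$ with $\delta(G)\ge n/2+d-2$ and $\operatorname{comp}(G)\ge\operatorname{comp}(G_0)$.*

**Proof.** Make $B$ a clique, and add a clique $Z$ on $n-2N$ new vertices joined to all of $A$. Then $\delta(G)\ge\delta(G_0)+N-1\ge n/2+d-2$.

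Consider the union of a perfect matching of $G_0$ and a perfect matching of $Z$. Since $A$ is independent and there are no edges between $B$ and $Z$, every available switch is a switch of $G_0$ or takes place inside $Z$. So inequivalent matchings of $G_0$ extend to inequivalent matchings of $G$. ∎

## 3 Upper Bounds for Clustering: Theorem 1.3

Let $G$ have $n$ vertices and $\delta(G)\ge n/2+d$, with $d$ sufficiently large. We will prove that
$$\log\operatorname{comp}(G)=O\big(nd^{-1/1000}\log d\big).\tag{3.1}$$
This implies Theorem 1.3, with the bipartite case following from Lemma 2.8.

### 3.1 Beginning of the Proof

We choose one matching in each component and attach a short *record* to it, in the spirit of the fingerprint arguments of Kleitman and Winston [11]. Almost all edges of the matching are grouped into *cells*, each of which has a dominating edge. By Lemma 2.4, only the distribution of the vertices among the cells matters. The record does not contain this distribution, but it contains certain counts derived from it. We show that matchings with the same record are equivalent by exchanging vertices between cells, two at a time. Small absorbing structures, in the sense of Rödl, Ruciński, and Szemerédi [13], keep the matching perfect along the way.

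A *level* is a power of two $\sigma$ with $d\le\sigma\le n$. A vertex or matching edge has level $\sigma$ if its scale lies in $[\sigma,2\sigma)$. By (2.1), every vertex has a level. Whenever a level $\sigma$ is under discussion, we write
$$K=\sigma^{1/1000},\qquad k=\lceil\sigma/K^{25}\rceil=\lceil\sigma^{0.975}\rceil,\qquad T=\lceil\sigma^{0.9}\rceil.$$
All implied constants are absolute. Sums of fixed powers of $\sigma$ over levels are geometric series. We say that a choice is *cheap at level $\sigma$* if it has $\exp(O((n/K)\log\sigma))$ possible outcomes. Choosing a set of $O(n/K)$ vertices is cheap. By Lemma 2.7, so is choosing an $O(\sigma^2)$-thin matching with $O(n/K)$ edges.

### 3.2 On Typical Matchings in a Component

Fix a level $\sigma$. Call a vertex $v$ *crowded* if $|B(v,80\sigma)|>K\sigma$. This does not depend on a matching. For any perfect matching, Lemma 2.6 shows that there are $O(\sigma n)$ pairs $(z,u)$ such that $u$ has level $\sigma$ and $\rho(z,u)\le80\sigma$. So only $O(n/K)$ vertices of level $\sigma$ are crowded.

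For a perfect matching $M$, write
$$\ell^t_M(u,y)=|\{w\in S_M(u,y):s_M(w)\le t\}|.$$
For a vertex $u$ of level $\sigma$ in $M$, we make three definitions.

- A *triangle pair* of $u$ is an ordered pair $(h,w)$ such that $u,h,w$ form a triangle in $\Gamma_M$, and both $h$ and $w$ lie in $B(u,12\sigma)$ and have scale at most $4\sigma$.
- The vertex $u$ is *poor* if neither $u$ nor $u'$ is crowded and $u$ has fewer than $\sigma^2/K^{23}$ triangle pairs.
- The vertex $u$ is *narrow* if $\ell_M^{\sqrt\sigma+8}(u,u')\le\sigma^{0.6}$ and at most $\sigma^{0.9}$ vertices $y\in N(u)$ satisfy $\ell_M^{\sqrt\sigma}(u,y)\le\sigma^{0.6}+8$.

**Lemma 3.1:** *Every component $\mathcal C$ of $\mathcal H(G)$ contains a matching in which, for every level $\sigma$, at most $n/K$ vertices of level $\sigma$ are poor or narrow.*

**Proof.** Expectations refer to a uniformly random member of $\mathcal C$. We show that at each level the expected numbers of poor and of narrow vertices are both at most $n/K^2$. This suffices by Markov's inequality, since $\sum_\sigma2/K<1$.

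Fix $\sigma$ and one of the two properties. If an edge $uv$ can be inserted into $M^*\in\mathcal C$ by one switch, denote the resulting matching by $M^*[uv]$. Let $J(M^*)$ be the set of ordered pairs $(u,v)$ for which $M^*[uv]$ exists and $u$ has level $\sigma$ and the chosen property in it. An edge of level $\sigma$ can be removed by at least $\sigma-1$ switches, so double counting gives
$$\mathbb E|J|\ge\tfrac\sigma2\,\mathbb E\,\#\{\text{vertices of level $\sigma$ with the property}\}.\tag{3.2}$$

**Case I: Narrow vertices.** Suppose that $(u,v),(u,y)\in J(M^*)$, and put $M_1=M^*[uv]$ and $M_2=M^*[uy]$. All but at most $8$ vertices have the same partner in $M_1$ and $M_2$, and the two scales of any such vertex differ by at most $8$. Hence
$$\ell^{\sqrt\sigma}_{M_1}(u,y)\le\ell^{\sqrt\sigma+8}_{M_2}(u,y)+8\le\sigma^{0.6}+8.$$
Since $u$ is narrow in $M_1$, there are at most $\sigma^{0.9}$ possibilities for $y$. Thus $|J|\le n\sigma^{0.9}$. By (3.2), the expected number of narrow vertices is at most $2n\sigma^{-0.1}\le n/K^2$.

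**Case II: Poor vertices.** Suppose that the expectation exceeds $n/K^2$, so that $\mathbb E|J|\ge\sigma n/(2K^2)$. View $J=J(M^*)$ as a bipartite graph between two copies of $V$. Every $(u,v)\in J$ has $s_{M^*}(u,v)\le3\sigma$. By (2.2), two vertices with a common neighbor in $J$ are at distance at most $12\sigma$. No end of an edge of $J$ is crowded. Therefore, $J$ has maximum degree at most $K\sigma$, and at most $n(K\sigma)^2$ ordered triples of left vertices have a common neighbor.

By convexity, used twice, the number of tuples $(u_1,u_2,u_3,v_1,v_2,v_3)$ with all $(u_i,v_j)\in J$ is at least
$$\frac{(|J|^3/n^2)^3}{(nK^2\sigma^2)^2}.$$
Call a tuple *proper* if its entries lie on six different edges of $M^*$. In an improper tuple, some entry equals another entry or its partner, and the other five entries span a connected pattern. So there are at most $30n(K\sigma)^4$ improper tuples. By Jensen's inequality, the expected number of proper tuples is $\Omega(n\sigma^5/K^{22})$.

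Given $M^*$ and a proper tuple, insert $u_1v_1,u_2v_2,u_3v_3$ by three disjoint switches. This produces a matching $M\in\mathcal C$ in which $u_1,u_2,u_3$ form a triangle of $\Gamma_M$ and have scale at most $3\sigma$. Each $(M,u_1,u_2,u_3)$ arises in at most $(3\sigma)^3$ ways.

Fix $M$ and $u_1$ that arise in this way, and let $M_1=M^*[u_1v_1]$ come from one occurrence. Then $u_1$ is poor in $M_1$, and $M_1$ differs from $M$ at eight vertices, none of which is $u_1$. Any pair $(u_2,u_3)$ that arises with $M$ and $u_1$ and avoids these eight vertices is a triangle pair of $u_1$ in $M_1$. At most $48\sigma$ of the pairs that arise fail to avoid them. So the expected number of proper tuples is at most
$$n(3\sigma)^3\big(\sigma^2/K^{23}+48\sigma\big)=O(n\sigma^5/K^{23}).$$
This is a contradiction for large $d$. ∎

Choose one such matching in every component and call it the *representative*. In Sections 3.3–3.5, $M$ is a representative, and scales and partners refer to $M$.

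### 3.3 Estimating the Levels

We cannot afford to record the level of every vertex. The next lemma lets us record it approximately.

**Lemma 3.2:** *For each level $\sigma$, there is a set $W_\sigma$, determined by $G$ and a choice that is cheap at level $\sigma$, which contains every vertex of level $\sigma$ and no vertex of scale at most $\sqrt\sigma$.*

**Proof.** Call a vertex *low* if its scale is at most $\sqrt\sigma$. Form $R$ by taking each low vertex independently with probability $q=\sigma^{-0.7}$. Call $(u,y)$ *free* if $u\sim y$ and $S_M(u,y)\cap R=\emptyset$. Let $W$ be the set of vertices $u$ for which at least $\sigma^{0.9}/2$ pairs $(u,y)$ are free. Then $W$ is determined by $R$ and the edges of $M$ that meet $R$. These edges form a $2\sqrt\sigma$-thin matching.

We first consider the vertices of level $\sigma$. Since $w\in S_M(u,u')$ if and only if $u\in S_M(w,w')$, we have
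$$\sum_u\ell_M^{\sqrt\sigma+8}(u,u')\le n(\sqrt\sigma+8).$$
So only $O(n\sigma^{-0.1})$ terms exceed $\sigma^{0.6}$. Discard the corresponding vertices and the narrow ones. Every remaining vertex $u$ of level $\sigma$ has more than $\sigma^{0.9}$ neighbors $y$ for which $(u,y)$ is free with probability at least $1-2\sigma^{-0.1}$. By Markov's inequality, $\mathbb P(u\notin W)\le4\sigma^{-0.1}$.

Next, we consider the low vertices. Fix $y$ and $r$, and let $X$ be the set of low $u\in N(y)$ with $\ell_M^{\sqrt\sigma}(u,y)\le r$. Every $(u,w)\in X^2$ satisfies
$$w\in S_M(u,y),\qquad u\in S_M(w,y),\qquad\text{or}\qquad w\in O_M(u,u').$$
Hence $|X|\le2r+\sqrt\sigma$. The expected number of low $u$ with $(u,y)$ free is therefore at most $\sqrt\sigma+\sum_{j\ge0}(1-q)^{j/2}=O(\sigma^{0.7})$. Summing over $y$ shows that the expected number of low vertices in $W$ is $O(n\sigma^{-0.2})$.

Thus, for some $R$, both $|R|$ and the number of misclassified vertices are $O(n/K)$. We obtain $W_\sigma$ by listing those vertices and correcting $W$. ∎

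Let $\lambda(v)$ be the largest level $\sigma$ with $v\in W_\sigma$. Then
$$\sigma\le\lambda(v)\le4\sigma^2\quad\text{for every vertex $v$ of level }\sigma.\tag{3.3}$$

### 3.4 Cells

**Definition 3.3:** A *cell of level $\sigma$* consists of an edge $hh'\in M$, called its *hub*, and sets $C_1,\dots,C_T$, called the *connectors* of $h$. Each $C_i$ lies in the $\Gamma_M$-neighborhood of $h$ and induces a connected subgraph of $\Gamma_M$. The $2T$ sets $C_i,C_i'$ are pairwise disjoint.

The sets $C_i'$ have the same properties with respect to $h'$, and we call them the connectors of $h'$. We call $h$ and $h'$ the *sides* of the cell, and both are said to have level $\sigma$ as sides. The cell *reserves* its hub and the edges of $M$ that meet its connectors, along with their ends. A vertex $v$ *fits* the side $h$ if:

- $v$ is adjacent to $h'$ and has a neighbor in every connector of $h'$,
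- $\rho(v,h)\le40\sigma$,
- $\sigma\le\lambda(v)\le4\sigma^2$.

**Lemma 3.4:** *There is a family of cells, reserving disjoint sets of edges, such that the following hold for every level $\sigma$.*

1. *There are at most $n/k$ cells of level $\sigma$. Each reserves $O(\sigma^{0.926})$ edges, all of scale at most $4\sigma$.*
2. *For each side $h$ of level $\sigma$, the ball $B(h,40\sigma)$ contains the connectors of $h$ and has at most $K\sigma$ vertices.*
3. *For $r\ge\sigma$, every ball of radius $r$ contains $O(r/k)$ sides of level $\sigma$.*
4. *All but $O(n/K)$ of the unreserved edges of level $\sigma$ can be placed in cells of level $\sigma$. Here, placing an edge means assigning its two ends to the two sides of a cell so that each end fits its side.*

**Proof.** We treat the levels in decreasing order. At level $\sigma$, let $U$ initially consist of the unreserved vertices $u$ of level $\sigma$ such that $u$ is not poor and neither $u$ nor $u'$ is crowded. While $|U|>n/K$, we build a cell as described below and remove at least $k$ vertices from $U$. By the bounds in part 1 for the cells already built, $O(n\sigma^{-0.049})=O(n/K^{49})$ vertices are reserved at any moment of this stage.

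There are at least $n\sigma^2/K^{24}$ triples $(u,h,w)$ in which $u\in U$ and $(h,w)$ is a triangle pair of $u$. A given vertex occurs as $h$ or $w$ in at most $2(4\sigma)^2$ of them. So at least half of the triples avoid the reserved vertices. Fix a vertex $h$ that is the middle entry of at least $\sigma^2/(2K^{24})$ of these.

The corresponding pairs $uw$ form a subgraph of $\Gamma_M$ with at least $\sigma^2/(4K^{24})$ edges, on at most $4\sigma$ neighbors of $h$. By keeping a random end of each edge of $M$, we find a subgraph that retains at least a quarter of these edges and contains no two partners. Its average degree is at least $4k$. By Theorem 2.1, it has a $k$-connected subgraph $Q$.

Every edge of $Q$ meets $U$, and $Q$ has minimum degree at least $k$. Hence $|V(Q)\cap U|\ge k$. Call the vertices of $V(Q)\cap U$ the *founders* of $h$, and call their partners the founders of $h'$. Every $w\in V(Q)$ has $\rho(w,h)\le24\sigma$, and so $\rho(w',h')\le40\sigma$ by (2.2).

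We now choose disjoint connected dominating sets of $Q$ greedily (see [5] for much more general packing results). Suppose that fewer than $k/2$ vertices have been used. The unused part of $Q$ is connected and contains at least $k/2$ neighbors of every vertex of $Q$. With positive probability, $\lceil(8\sigma/k)\ln(8\sigma)\rceil$ independent random unused vertices include a neighbor of every vertex of $Q$. A dominating set of a connected graph extends to a connected set at most three times as large. We thus obtain a connected set of at most $K^{26}$ unused vertices that contains a neighbor of every vertex of $Q$. Since $TK^{26}<k/2$, we can do this $T$ times, obtaining $C_1,\dots,C_T$.

These sets and $hh'$ form the new cell. Remove the founders of both sides and all newly reserved vertices from $U$.

Part 1 is immediate from the construction. Part 2 holds because founders are not crowded. Different sides of level $\sigma$ have disjoint sets of at least $k$ founders, each of level $\sigma$ and within distance $40\sigma$ of its side. Lemma 2.6 therefore gives part 3. Finally, every founder fits its side, by the construction and (3.3). An edge of level $\sigma$ that is neither reserved nor a pair of founders has an end that is crowded, poor, or in the final set $U$. This gives part 4. ∎

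Call two distinct sides $g,h$ *related* if some vertex fits both, and let $\mu(g,h)$ be the smaller of their levels. The larger level is at most $4\mu(g,h)^2$, and $\rho(g,h)$ is at most $80$ times the larger level. Summing part 3 of Lemma 3.4 over the possible levels gives three estimates.

- **(E1)** A vertex $v$ fits $O(\lambda(v)^{0.025})$ sides.
- **(E2)** A side of level $\sigma$ is related to $O(\sigma^{0.05})$ sides of level at least $\sigma$. Hence $O(n\sigma^{-0.925})$ ordered pairs of related sides have $\mu=\sigma$.
- **(E3)** If $h$ has level $\sigma$, then, with $\tau$ ranging over levels,
$$\sum_{g\text{ related to }h}\mu(g,h)^{0.6}=O(\sigma^{0.65})+\sum_{\sqrt\sigma/2\le\tau\le\sigma}O\big(\sigma\tau^{-0.975}\tau^{0.6}\big)=O(\sigma^{0.82}).$$

### 3.5 The Record of a Matching

Place edges as in Lemma 3.4. Let $Y$ be the set of ends of placed edges, and let $\varphi(v)$ be the side assigned to $v\in Y$. For an ordered pair of related sides, put
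$$P(g,h)=\{v\in Y:\varphi(v)=g\text{ and $v$ fits }h\}.$$
While some pair has $0<|P(g,h)|<\mu(g,h)^{0.7}$, remove the vertices of $P(g,h)$ and their partners from $Y$. Each pair causes at most one such removal. From now on, $Y$ and $P(g,h)$ denote the final sets. Let $F$ be the set of edges of $M$ outside $Y$. It includes all reserved edges.

Write $g\to h$ if $P(g,h)\ne\emptyset$. In that case, with $\mu=\mu(g,h)$, we have $|P(g,h)|\ge\mu^{0.7}$. By (E1), each vertex of $P(g,h)$ belongs to at most $\mu^{0.1}$ of the sets $P(\cdot,\cdot)$. If every vertex shares one unit equally among the sets containing it, then $P(g,h)$ receives at least $\mu^{0.6}$. By flow integrality, there are pairwise disjoint sets
$$H(g,h)\subseteq P(g,h),\qquad|H(g,h)|=\lfloor\mu(g,h)^{0.6}\rfloor,$$
one for each pair with $g\to h$. Put $H(g,h)=\emptyset$ otherwise. The vertices in these sets are *helpers*, and the other vertices of $Y$ are *ordinary*.

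For $v\in Y$, define
$$\Lambda(v)=\{g:v\text{ fits }g,\text{ and }g\to h\text{ for every other side $h$ that $v$ fits}\}.$$
We have $\varphi(v)\in\Lambda(v)$, because $v$ itself witnesses all the required arrows. Moreover,
$$g\to h\ \text{ and }\ h\to g\quad\text{for all distinct }g,h\in\Lambda(v).\tag{3.4}$$
The *base* of $v$ is the first element of $\Lambda(v)$ in a fixed ordering of $V$.

**Definition 3.5:** The *record* of $M$ consists of:

- the function $\lambda$ and the matching $F$,
- the cells, with their levels, hubs, and connectors,
- the sets $H(g,h)$,
- for each ordered pair $(g,h)$ of related sides, the number $A_{g,h}$ of ordinary vertices $v$ with base $g$ and $\varphi(v)=h$.

The record determines $Y$, which vertices fit which sides, the arrows, the sets $\Lambda(v)$, and the bases.

**Lemma 3.6:** *The representatives have at most $\exp(O(nd^{-1/1000}\log d))$ different records.*

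**Proof.** We specify a record by boundedly many cheap choices at each level. Summing $(n/K)\log\sigma$ over the levels then gives the claim. For $\lambda$, we use Lemma 3.2.

Write $F=\bigcup_\sigma F_\sigma$, where $F_\sigma$ consists of:

- the edges reserved by cells of level $\sigma$,
- the unreserved edges of level $\sigma$ that Lemma 3.4 did not place,
- the edges removed because of a pair with $\mu=\sigma$.

By (E2), there are $O(n\sigma^{-0.225})$ edges of the last kind. Thus $F_\sigma$ has $O(n/K)$ edges, all of scale at most $8\sigma^2$, and choosing it is cheap.

The sides of level $\sigma$ form a set of at most $2n/k$ vertices. Their connectors contain $O(n\sigma^{-0.049})$ vertices in total, each chosen from a known ball of at most $K\sigma$ vertices. These choices are cheap too.

Finally, there are $O(n\sigma^{-0.925})$ related pairs with $\mu=\sigma$. For each, $H(g,h)$ is a set of at most $\sigma^{0.6}$ vertices from a known ball of at most $K\sigma$ vertices, and $A_{g,h}\le K\sigma$. The combined choice is again cheap. ∎

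### 3.6 Exchanging Vertices Between Cells

Fix a record. An *assignment* is a map $\chi$ that sends each $v\in Y$ to a side that it fits. It is *feasible* if, for every cell with hub $hh'$, the sets $\chi^{-1}(h)$ and $\chi^{-1}(h')$ have the same size, and some matching between them misses fewer than $T$ vertices of each. Here $T$ is the number of connectors of $h$.

Let $V_h(\chi)$ consist of $h$, the vertices in its connectors, and $\chi^{-1}(h)$. A perfect matching of $G$ *respects* $\chi$ if it contains the unreserved edges of $F$ and matches $V_h(\chi)$ to $V_{h'}(\chi)$ for every side $h$. In this subsection, primes refer to partners in $F$.

**Lemma 3.7:** *If $\chi$ is feasible, then some perfect matching respects $\chi$, and all such matchings are equivalent. Two feasible assignments that differ by exchanging their values at two vertices give the same component of $\mathcal H(G)$.*

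**Proof.** In each cell, take the matching provided by feasibility, pair up the missed vertices across the two sides, and give each pair its own connector. Let $y\in\chi^{-1}(h)$ and $z\in\chi^{-1}(h')$ be a pair, with connector $C_i$. There is a path $c_1,\dots,c_m$ of $\Gamma_M$ in $C_i$ with $y\sim c_1'$ and $z\sim c_m$. Replace the edges $c_jc_j'$ by
$$yc_1',\ c_1c_2',\ \dots,\ c_{m-1}c_m',\ c_mz.$$
Together with the remaining edges of $F$, this gives a perfect matching that respects $\chi$ and contains every hub. Each side $h$ is adjacent to all of $V_{h'}(\chi)$. Lemma 2.4, applied to each cell, now shows that all matchings respecting $\chi$ are equivalent.

For the last claim, let the exchanged vertices be $u$ and $v$, with $\chi(u)=g\ne h=\chi(v)$. Both fit $g$ and $h$. It suffices to find a matching that respects $\chi$ and contains $ug'$ and $vh'$, because switching these edges to $uh'$ and $vg'$ gives a matching that respects the other assignment.

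**Case I: $h\ne g'$.** Take a matching that respects $\chi$ and contains all hubs. Switch the edge at $u$ with $gg'$, and the edge at $v$ with $hh'$.

**Case II: $h=g'$.** Some matching between $\chi^{-1}(g)\setminus\{u\}$ and $\chi^{-1}(g')\setminus\{v\}$ misses at most $T$ vertices of each set. Absorb the missed vertices as above, and use $ug'$ and $vg$ in place of the hub. ∎

### 3.7 Endgame

By Lemma 3.6, the next lemma proves (3.1) and hence Theorem 1.3.

**Lemma 3.8:** *Representatives with the same record are equivalent.*

**Proof.** Let $M$ and $\widetilde M$ have the same record, and let $\varphi$ and $\tilde\varphi$ be their assignments. Both assignments are feasible and are respected by their matchings. They agree on helpers, since both equal $g$ on $H(g,h)$. By Lemma 3.7, it suffices to pass from $\varphi$ to $\tilde\varphi$ by exchanges, through feasible assignments.

**Step 1: Cutting the alternating cycles.** On $Y$, the union of $M$ and $\widetilde M$ consists of alternating cycles, where a common edge counts as a cycle of length two. Give $v\in Y$ the weight $\omega(v)=\lambda(v)^{-1/4}<1/2$. Then
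$$(2\sigma)^{-1/2}\le\omega(v)\le\sigma^{-1/4}\quad\text{whenever $v$ fits a side of level }\sigma.\tag{3.5}$$
The weight of an edge or a set of edges is the total weight of its vertices. In each cycle of weight at least $1$, group consecutive edges of $M$ into blocks with weights in $[1,3)$.

We select one edge of $M$ from each block, called a *cut*. Let every block share one unit among its edges in proportion to their weights. A cell of level $\sigma$ has at most $K\sigma$ edges of $M$ placed in it, and together they receive at most $2K\sigma^{3/4}$. By flow integrality, we can select the cuts so that every cell of level $\sigma$ contains at most $2K\sigma^{3/4}+1$ of them.

Delete the cuts, and call the vertex sets of the resulting components *segments*. A segment has weight less than $6$, and no edge of $\widetilde M$ joins different segments. By (3.5), a segment contains $O(\sqrt\sigma)$ vertices that fit any given side of level $\sigma$.

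**Step 2: Ordering the segments.** For related sides $g,h$ and a segment $S$, let $a_{g,h}(S)$ count the ordinary $v\in S$ with base $g$ and $\varphi(v)=h$. Define $\tilde a_{g,h}$ in the same way from $\tilde\varphi$. The records agree, so both functions have total $A_{g,h}\le\mu(g,h)^2$.

Put $D_{g,h}=20\sqrt{\mu(g,h)}$. A vertex is counted by at most two of these functions, so (3.5) gives
$$\sum_{(g,h)}\frac{a_{g,h}(S)+\tilde a_{g,h}(S)}{D_{g,h}}\le\frac{2\sqrt2}{20}\sum_{v\in S}\omega(v)<1.$$
Order the segments by Lemma 2.3. On every prefix, the totals of $a_{g,h}$ and $\tilde a_{g,h}$ differ by $O(\sqrt\mu\log\mu)$, where $\mu=\mu(g,h)$.

**Step 3: Moving the vertices.** Go through the segments in this order, treating their ordinary vertices one at a time. Move $v$ from $\varphi(v)$ to its base, and then from its base to $\tilde\varphi(v)$, omitting any move from a side to itself. All three sides belong to $\Lambda(v)$.

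We perform a move from $g$ to $h$ by exchanging $v$ with a member of the pool $H(g,h)\cup H(h,g)$ that is currently assigned to $h$. Every member of this pool fits both sides. By (3.4), the pool starts with $\lfloor\mu^{0.6}\rfloor$ members on each of the two sides.

After a prefix of segments, the number of moves from $g$ to $h$ minus the number from $h$ to $g$ is the total, over that prefix, of
$$(a_{h,g}-\tilde a_{h,g})-(a_{g,h}-\tilde a_{g,h}).$$
A partly treated segment changes this by $O(\sqrt\mu)$. The net number of moves is therefore always $O(\sqrt\mu\log\mu)$ in absolute value, which is less than $\lfloor\mu^{0.6}\rfloor$. So the required helper is always available.

After the last segment, every net number is zero. Exchanges within the pools then return all helpers to their original sides, and we arrive at $\tilde\varphi$.

**Step 4: Checking feasibility.** Exchanges preserve the number of vertices assigned to each side. Fix a moment of the process and a cell of level $\sigma$ with hub $hh'$. Call an ordinary vertex *old* if its segment has not been started, and *new* if its segment has been finished. Consider the edges of $M$ placed in this cell whose ends are both old, together with the edges of $\widetilde M$ placed in this cell whose ends are both new. They form a matching between the vertices currently assigned to $h$ and those currently assigned to $h'$.

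A vertex on either side that this matching misses is of one of the following kinds.

- It is a helper from a pool involving $h$ or $h'$, or the partner of one in $M$ or $\widetilde M$. By (E3), there are $O(\sigma^{0.82})$ such vertices.
- It is a vertex of the current segment that fits $h$ or $h'$, or the partner of one in $M$. There are $O(\sqrt\sigma)$ such vertices.
- It is an end of a cut in this cell. There are $O(K\sigma^{3/4})$ such vertices.

The total is less than $T=\lceil\sigma^{0.9}\rceil$. Hence every intermediate assignment is feasible. ∎

## 4 Lower Bounds for Giant Components: Theorem 1.7

The graphs below are the natural examples with disconnected switch graphs, and they have the degrees at which disconnection is shown in [10]. We estimate the sizes of their components.

We use the standard fact that $\binom mj$ is at most $\binom m{\lfloor m/2\rfloor}$, and is within a constant factor of it when $j=m/2+O(\sqrt m)$.

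**Proof of Theorem 1.7.**

**Case I: Arbitrary graphs.** Put $q=\lceil(n+2)/3\rceil$. Take disjoint cliques $V_1,V_3$ of size $a=q-1$ and an independent set $V_2$ of size $b=n-2a\le q$. Join $V_2$ to all of $V_1\cup V_3$. The minimum degree is $n-q=\lfloor(2n-2)/3\rfloor$.

A $4$-cycle with an edge inside $V_1$ avoids $V_3$ and has at most one vertex in $V_2$. Its two perfect matchings therefore have equally many edges inside $V_1$. So the number $j$ of matching edges inside $V_1$ is constant on each component.

A perfect matching with a given $j$ has $a-2j$ edges between $V_1$ and $V_2$, and $L-j$ edges inside $V_3$, where $L=a-b/2$. The number of such matchings is
$$\binom b{a-2j}\frac{a!}{2^jj!}\cdot\frac{a!}{2^{L-j}(L-j)!}=\frac{(a!)^2}{2^LL!}\binom b{a-2j}\binom Lj.$$
Here $b,L=\Theta(n)$, and both binomial coefficients are centered at $j=L/2$. Thus $\Omega(\sqrt n)$ values of $j$ give counts within a constant factor of the largest. Each value accounts for an $O(n^{-1/2})$ fraction of the total.

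**Case II: Bipartite graphs.** Write $n=m_1+m_2+m_3$ with the $m_i$ as equal as possible. Take classes $A_i,B_i$ of size $m_i$, and join $A_i$ to $B_j$ completely when $i\ne j$. The minimum degree is $\lfloor2n/3\rfloor$.

Every $4$-cycle has both of its $A$-vertices or both of its $B$-vertices in a single class. Hence a switch preserves the number of matching edges between each pair of classes. These numbers are all determined by the number $x$ of edges between $A_1$ and $B_2$. The number of perfect matchings with a given $x$ is
$$m_1!\,m_2!\,m_3!\binom{m_1}x\binom{m_2}{x+m_3-m_1}\binom{m_3}{x+m_3-m_2}.$$
All three coefficients are centered at $x=n/6+O(1)$, and we conclude as in Case I. ∎

## 5 Lower Bounds for Clustering: Theorem 1.4

We join many copies of a small graph along a tournament. A related connection between oriented graphs and matchings that admit no switch appears in [10, Theorem 1.4].

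**Lemma 5.1:** *Let $X$ be bipartite with two parts of size $k$ and minimum degree $r$. Let $N\ge3k$, and let $m$ be the largest odd integer with $mk\le N/3$. There is a bipartite graph $G_0$ with two parts of size $N$ such that*
$$\delta(G_0)\ge\frac N2+r-\frac{k+1}2\qquad\text{and}\qquad\operatorname{comp}(G_0)\ge\operatorname{comp}(X)^m.$$

**Proof.** Write $N-mk=p+q$ with $|p-q|\le1$. Our blocks are $m$ copies of $X$, a copy $P$ of $K_{p,p}$, and a copy $Q$ of $K_{q,q}$. Put a regular tournament on the copies of $X$. Add arcs from every copy to $P$, from $P$ to $Q$, and from $Q$ to every copy. For each arc, join the left part of its tail completely to the right part of its head.

A vertex in a copy of $X$ has degree at least
$$r+\frac{(m-1)k}2+\min(p,q)\ge\frac N2+r-\frac{k+1}2.$$
A vertex of $P$ or $Q$ has degree $p+q$, $p+mk$, or $q+mk$. Each of these is at least $(N+k-1)/2$, which suffices because $r\le k$.

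A switch between matching edges in different blocks would require arcs in both directions. So a union of perfect matchings of the blocks can only be changed by switches inside single blocks. This gives the bound on the number of components. ∎

**Proof of Theorem 1.4.** For bipartite graphs, we apply Lemma 5.1 with $N=n$. For arbitrary graphs, we apply it with $N=\lfloor n/3\rfloor$ and then use Lemma 2.8, which costs $2$ in the degree surplus. In both cases, $m\ge N/(9k)\ge n/(36k)$.

For part 1, let $X$ be the graph from Case II of Section 4 with all six classes of size $t=2d+5$. Then $k=3t\le21d$ and $r=2t$, so $r-(k+1)/2=d+2$. The condition $N\ge3k$ follows from $n\ge200d$. The invariant $x$ takes every value from $0$ to $t$, so $\operatorname{comp}(X)\ge t+1\ge2d$. Since $m\ge n/(800d)$, the claim follows.

For part 2, let $X$ be the incidence graph of a projective plane of order $r-1$. It is $r$-regular and has no $4$-cycle, so each of its perfect matchings is a component on its own. By the theorem of Egorychev [8] and Falikman [9], a doubly stochastic $k\times k$ matrix has permanent at least $k!/k^k$. Hence $\operatorname{comp}(X)\ge(r/e)^k$. The resulting graph has at least $(r/e)^{n/36}$ components and minimum degree at least $n/2-k-2$. It remains to fix a plane with $r\ge ec^{36}$. ∎

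## 6 Future Work

Theorems 1.3 and 1.4 locate the clustering threshold, but they do not determine the correct power of $d$ in the number of components. We expect the tournament construction to be essentially optimal.

**Conjecture 6.1:** *There is a constant $C$ such that, for $d\ge1$, every $n$-vertex graph with $\delta(G)\ge n/2+d$ has $\operatorname{comp}(G)\le(2d)^{Cn/d}$.*

In particular, minimum degree $(1/2+\varepsilon)n$ should leave only $n^{O(1/\varepsilon)}$ components.

Our representatives are found by averaging over a whole component, so the proof does not give an efficient test for equivalence.

**Problem 6.2:** *Is there a constant $d$ such that equivalence of two perfect matchings can be decided in polynomial time whenever $\delta(G)\ge n/2+d$?*
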